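\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\itr}{\mathfrak{T}}
\newcommand{\w}{\omega}
\newcommand{\mn}[2]{M^\sharp_{#1}(#2)}
\newcommand{\sh}[1]{(\sharp_{#1})}
\newcommand{\bpi}[1]{\boldsymbol{\Pi}^1_{#1}}
\newcommand{\bsi}[1]{\boldsymbol{\Sigma}^1_{#1}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
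\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that tree forcings preserve\\ levels of projective determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castiblanco and Schlicht showed that Sacks, Silver, Mathias, Laver and Miller forcing, and their squares, preserve the existence of $\mn{n}{x}$ for all reals $x$, and with it $\bpi{n+1}$-determinacy. We give a short proof of their theorem which covers all finite products of these forcings. The idea is to cover the graph of $M_n^\sharp$ in the extension, on a cofinal set of reals, by analytic subsets of its graph in the ground model. The same induction yields $\bsi{n+3}$-absoluteness.

\medskip
\noindent\emph{Keywords:} tree forcing, projective determinacy, mouse operators, generic absoluteness
\end{abstract}

\section{Motivation}

Measurable cardinals survive small forcing, by the theorem of Levy and Solovay \cite{LS}. The statement that every real has a sharp is more fragile, since R.~David \cite{David} destroyed it by adding a single real. A preservation theorem must therefore restrict the forcing. Schlicht \cite[Lemma 3.11]{Schlicht} proved one for $\Sigma^1_2$ provably c.c.c.\ forcings. Castiblanco and Schlicht \cite[Theorem 4.5]{CS} then treated the collection $\T$ of Sacks, Silver, Mathias, Laver and Miller forcing. They showed that each $\PP\in\T$, and also $\PP^2$, preserves closure of the reals under $x\mapsto\mn{n}{x}$.

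Their proof first \emph{captures} each new real in a small generic extension of a ground model mouse, by constructions adapted to the individual forcings. It then establishes three statements by a simultaneous induction. There, a bad iteration tree is reflected into a generic extension of a countable hull, its branch is recovered by mutual genericity, and new mice are produced by background constructions. Generic absoluteness is derived afterwards.

We prove the full theorem (Theorem \ref{main}) more directly. We keep the idea of capturing, but obtain it for all finite products from one fusion lemma and Shoenfield absoluteness. Capturing provides an analytic set $A$, coded in $V$, such that $y$ codes $\mn{n}{w}$ for all $(w,y)\in A$. This property of $A$ is $\bpi{n+2}$. It therefore passes to the extension by $\bsi{n+2}$-absoluteness, and it yields $\bsi{n+3}$-absoluteness in return. No iteration tree occurs in the forcing argument, and no background construction is carried out. The clause about countable hulls becomes a consequence of the induction and is no longer a part of it.

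From inner model theory we quote four standard results, stated in Section \ref{imt}. Each speaks about mice in a single universe, and each is also used in \cite{CS}. None of the lemmas proved in \cite{CS} is used.

Several other ideas are borrowed. The fusion is that of Laver \cite{Laver} and Baumgartner \cite{Baum}, and Spinas \cite{Spinas} proved that finite powers of Laver and Miller forcing are proper. Generic conditions over non-elementary models come from the theory of Suslin proper forcing \cite{JS,Goldstern}; the relevance of this theory, and of absolute forms of Axiom~A, is noted in \cite{CS}. We also recall that Schilhan, Schlicht and Sch\"urz have announced an extension of capturing to countable support iterations. We have not seen a written account, and claim no priority for Section \ref{capturing}. The complexity bound for $M_n^\sharp$ goes back to Steel \cite{SteelPW}. Raising generic absoluteness one level at a time through Borel witnesses is in the spirit of Woodin's argument for Cohen forcing \cite{Woodin}.

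\section{Basic notions}

We work in $\ZFC$ and follow \cite{Jech} for forcing and \cite{Steel} for mice. Borel and analytic sets are reinterpreted in other models by means of their codes.

\subsection{Arboreal forcing}

All five forcings allow a condition to be cut into finitely many pieces, which can be strengthened one at a time.

\begin{definition}\label{fs}
A \emph{fusion structure} on a forcing $\PP$ consists of preorders $\leq^*$ and $\leq_0\ \supseteq\ \leq_1\ \supseteq\cdots$, all contained in $\leq$, finite sets $I_k$, and \emph{pieces} $p^{k,i}\leq p$ for $p\in\PP$, $k\in\w$ and $i\in I_k$, with the following properties.
\begin{enumerate}
\item[(F1)] If $p_{m+1}\leq_m p_m$ for all $m\geq k$, then some $q$ satisfies $q\leq_m p_m$ for all $m\geq k$.
\item[(F2)] If $q\leq_k p$, then $q^{k,i}\leq^* p^{k,i}$ for all $i\in I_k$.
\item[(F3)] If $r\leq^* p^{k,i}$, then $r=q^{k,i}$ for some $q\leq_k p$.
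\item[(F4)] If $r\leq p$, then for all sufficiently large $k$ there are $i\in I_k$ and $r'\leq r$ with $r'\leq^* p^{k,i}$.
\end{enumerate}
\end{definition}

In each case below, (F1) is the usual fusion lemma and (F2) is immediate from the definitions, so we check (F3) and (F4). For a tree $p$ and $s\in p$, let $p_s$ be the set of nodes of $p$ comparable with $s$.

\subsubsection{Sacks and Silver forcing}
For both forcings let $\leq^*$ be $\leq$, and let $I_k={}^k2$.

Sacks conditions are perfect subtrees of ${}^{<\w}2$. Let $q\leq_k p$ if $q\subseteq p$ and the two trees have the same first $k$ splitting levels. The piece $p^{k,i}$ is obtained by turning according to $i$ at the first $k$ splittings. For (F3), replace this piece by $r$. For (F4), take $r'=r_s$ for a long enough $s\in r$.

We view Silver conditions as partial functions from $\w$ to $2$ with co-infinite domain. Let $q\leq_k p$ if $q\supseteq p$ and $q$ is undefined at the first $k$ points where $p$ is undefined. The piece $p^{k,i}$ fills in these points according to $i$. For (F3), remove these points from the domain of $r$. For (F4), extend $r$ so that it is defined at all of them.

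\subsubsection{Mathias forcing}
For a condition $p=(s,A)$, let $a_k$ consist of the first $k$ elements of $A$. Let $q\leq_k p$ if $q=(s,B)$ with $a_k\subseteq B\subseteq A$. Let $\leq^*$ be extension with the same stem. The pieces are the conditions $(s\cup t,A\setminus a_k)$ for $t\subseteq a_k$, indexed by the subsets of $k$. For (F3), given $r=(s\cup t,B)$, take $q=(s,a_k\cup B)$. For (F4), given $r=(t,B)$, take $r'=(t,B\setminus a_k)$ for any $k$ with $t\setminus s\subseteq a_k$.

\subsubsection{Laver and Miller forcing}
We restrict Miller forcing to the dense set of trees in which every node has one or infinitely many immediate successors. The splitting nodes of a Laver or Miller tree $p$ are then canonically indexed as $p(\sigma)$ for $\sigma\in{}^{<\w}\w$. Enumerate ${}^{<\w}\w$ as $\sigma_0,\sigma_1,\dots$ so that each $\sigma$ precedes $\sigma^\frown 0$ and each $\sigma^\frown j$ precedes $\sigma^\frown(j+1)$. Let $q\leq_k p$ if $q\subseteq p$ and $q(\sigma_i)=p(\sigma_i)$ for all $i\leq k$. Let $\leq^*$ be extension with the same stem. For $i\leq k$ put
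\[p^{k,i}=\bigcup\{p_{p(\sigma_i{}^\frown j)}:\sigma_i{}^\frown j\notin\{\sigma_0,\dots,\sigma_k\}\}.\]
This is a condition with stem $p(\sigma_i)$, and $p$ is the union of these $k+1$ pieces. For (F3), replace $p^{k,i}$ by $r$. For (F4), the stem of $r$ is some $p(\sigma_i)$. For $k\geq i$, obtain $r'$ by pruning from $r$ the finitely many immediate successors of the stem that are not in $p^{k,i}$.

\subsubsection{Products}
Properties (F1)--(F4) pass to finite products when everything is defined coordinatewise. \emph{From now on $\PP$ is a finite product of members of $\T$, and $G$ is $\PP$-generic over $V$.} Thus $\PP$ has a fusion structure. Its conditions are coded by reals, and $\PP$, $\leq$ and the $\leq_k$ are Borel.

\subsection{Inner model theory}\label{imt}

Let $a$ be a real or a countable transitive set. Call an $a$-premouse \emph{$n$-minimal} if it is countable and sound, projects to $a$, and is not $n$-small, while all its proper initial segments are $n$-small. As usual, $\mn{n}{a}$ denotes an $\w_1$-iterable $n$-minimal $a$-premouse. We write $\sh{n}$ for the statement that $\mn{n}{x}$ exists for every real $x$. It is standard that under $\sh{n}$ the mouse $\mn{n}{a}$ exists and is unique for every such $a$; see \cite[\S2]{Schlicht}.

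\begin{fact}[Martin, Harrington, Neeman, Woodin]\label{det}
If $\mn{n}{w}$ exists, then all $\Pi^1_{n+1}(w)$ games are determined. Conversely, $\bpi{n+1}$-determinacy implies $\sh{n}$.
\end{fact}

See \cite{Martin,Harrington} for $n=0$, and \cite[Theorem 2.14]{Neeman} and \cite{MSW} for $n\geq1$. In particular, $\sh{n+1}$ implies $\sh{n}$.

\begin{fact}[Woodin; {\cite[Lemma 1.17]{MSW}}]\label{corr}
Assume $\sh{n}$. Then each $\mn{n}{w}$ is $\Sigma^1_2$-correct. Moreover, for every $\Pi^1_{n+2}$ formula $\theta$ and all reals $w$ and $u\in\mn{n}{w}$,
\[\theta(u)\iff\mn{n}{w}\models\theta^*(u).\]
Here $\theta^*$ is $\theta$ if $n$ is even. If $n$ is odd, $\theta^*$ says that the collapse of the least Woodin cardinal forces $\theta$.
\end{fact}

The next fact is the Levy--Solovay theorem for mice.

\begin{fact}\label{small}
Let $M=\mn{n}{z}$ and $K=M|\w_2^M$, let $\QQ\in K$ be a poset, and let $g\times h$ be $\QQ\times\Col(\w,K)$-generic over $M$. Let $w(g,h)$ be the real obtained by pulling the structure $(K,g)$ back to $\w$ along $h$. Then $M[g][h]$, with the canonical extensions of the extenders of $M$ above $K$, reorganizes as $\mn{n}{w(g,h)}$.
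\end{fact}

The point is that these extenders have critical points above the forcing. So iteration trees on the extension are lifts of trees on $M$, and Woodin cardinals are neither created nor destroyed \cite{HW}. See \cite[\S1]{SS} for the fine structure, and the proof of \cite[Lemma 1.17]{MSW} for the same use of it. The elements of the reorganized structure are given by names in $M$, and its atomic relations by the forcing relation. Hence, once an enumeration of $M$ is fixed, it has a real code $y(g,h)$ that is a Borel function of $(g,h)$.

For a normal iteration tree $\itr$ of limit length, $\M(\itr)$ is its common part model, and $\Q(b,\itr)$ is the $\Q$-structure along a branch $b$ \cite[\S6]{Steel}. Given $n\geq 1$, call a cofinal wellfounded branch $b$ \emph{correct} if $\Q(b,\itr)$ exists and, as a premouse over $\M(\itr)$, is an initial segment of $\mn{n-1}{\M(\itr)}$.

\begin{fact}\label{Q}
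Assume $n\geq1$ and $\sh{n-1}$. Let $\Sigma$ be an $\w_1$-iteration strategy for an $n$-minimal premouse, and let $\itr$ be a countable tree of limit length according to $\Sigma$. Then $\Sigma(\itr)$ is the unique correct branch of $\itr$.
\end{fact}

Indeed, $\Q(\Sigma(\itr),\itr)$ is a sound mouse over $\M(\itr)$ whose proper initial segments are $(n-1)$-small, so the branch is correct by comparison \cite[Lemma 2.11]{MSW}. Uniqueness is \cite[Theorem 6.10 and Corollary 6.14]{Steel}; see also \cite[Lemma 3.5]{BS}.

We include the resulting complexity computation, since it matters that it needs only $\sh{n-1}$. Let $\sh{-1}$ be the trivially true statement.

\begin{lemma}\label{phi}
There are $\Pi^1_{n+2}$ formulas $\varphi_n$ such that, provably in $\ZFC+\sh{n-1}$, $\varphi_n(a,y)$ holds if and only if $y$ codes an $\mn{n}{a}$. (Countable sets $a$ are given by real codes.)
\end{lemma}

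\begin{proof}
It is $\Pi^1_1$ to say that $y$ codes an $n$-minimal $a$-premouse $M$. For $n=0$, iterability says that all countable linear iterates are wellfounded, which is $\Pi^1_2$.

Let $n\geq1$. Then $M$ is $\w_1$-iterable if and only if every countable normal tree $\itr$ on $M$ that uses correct branches at all limit stages satisfies the following:
\begin{quote}
if $\itr$ has limit length, it has a correct branch; otherwise, each one-step normal extension of $\itr$ has a wellfounded last model.
\end{quote}
This condition is necessary because, by Fact \ref{Q}, such a tree follows any given strategy. It is sufficient because choosing correct branches is then a strategy.

To express it, quantify universally over $\itr$ together with the sequence of the mice $\mn{n-1}{\M(\itr{\upharpoonright}\lambda)}$ for limit $\lambda\leq\lh(\itr)$. By the induction hypothesis, the assumptions on these data are $\Pi^1_{n+1}$. Relative to the data, the displayed conclusion is $\Sigma^1_2$. So the whole statement is $\Pi^1_{n+2}$.
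\end{proof}

\section{Tree forcings and capturing}\label{capturing}

\begin{lemma}\label{axA}
Let $D\subseteq\PP$ be open dense, $p\in\PP$ and $k\in\w$. There are $q\leq_k p$ and a countable $E\subseteq D$ that is predense below $q$.
\end{lemma}

\begin{proof}
Put $p_k=p$. In round $m\geq k$, start with $u=p_m$ and treat the indices $i\in I_m$ in turn. If some $d\in D$ satisfies $d\leq^* u^{m,i}$, put one such $d$ into $E$ and use (F3) to replace $u$ by a $\leq_m$-extension whose piece with index $(m,i)$ is $d$. Otherwise leave $u$ unchanged. Let $p_{m+1}$ be the last value of $u$, and take $q$ as in (F1). Then $q\leq_m u$ for every value $u$ occurring in round $m$. In particular, $q\leq_k p$.

Let $r\leq q$; we may assume that $r\in D$. By (F4) there are $m\geq k$, $i\in I_m$ and $r'\leq r$ with $r'\leq^* q^{m,i}$. By (F2), $r'\leq^* u^{m,i}$ for every value $u$ in round $m$. Since $r'\in D$, some $d$ was put into $E$ when $i$ was treated in that round. This $d$ became the piece $u^{m,i}$, so $r'\leq d$.
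\end{proof}

Thus $\PP$ satisfies Axiom A and is proper. By the covering property of proper forcings \cite[Lemma 31.4]{Jech}, every real in $V[G]$ has a name consisting of countably many pairs $(\check j,d)$ with $j\in\w$ and $d\in\PP$.

\begin{lemma}\label{capture}
Assume $\sh{n}$, and let $\tau\in V$ be such a countable name. There is a real $z\in V$ coding $\tau$ such that $G\cap M$ is $\PP^M$-generic over $M=\mn{n}{z}^V$.
\end{lemma}

\begin{proof}
We show that densely many conditions force this. Given $p_0$, let $z$ code $p_0$ and $\tau$, and let $M=\mn{n}{z}$. Note that $\PP^M=\PP\cap M$. Enumerate the open dense subsets of $\PP^M$ in $M$ as $D_0,D_1,\dots$. Applying Lemma \ref{axA} inside $M$ repeatedly, choose $p_{m+1}\leq_m p_m$ and $E_m\subseteq D_m$ such that in $M$, the set $E_m$ is countable and predense below $p_{m+1}$. Predensity says that
\[\forall r\leq p_{m+1}\ \exists d\in E_m\ \exists r'\ (r'\leq r\wedge r'\leq d).\]
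This is $\Pi^1_2$ in a real of $M$, so it holds in $V$ by Fact \ref{corr}. By (F1), the $p_m$ have a lower bound $q$ in $V$, and $q$ forces that $G$ meets every $D_m$. Compatibility is $\Sigma^1_1$, so any two conditions in $G\cap M$ are compatible in $M$. Hence $q$ forces that $G\cap M$ is a generic filter over $M$.
\end{proof}

\begin{remark}
For the square of Mathias forcing, the argument in \cite[\S3.3]{CS} asserts that below a suitable condition \emph{all} pairs of branches are generic over $M$. This is too strong: any two infinite sets have infinite subsets whose elements alternate, and a generic pair does not eventually alternate. Lemma \ref{capture} asserts only that genericity is forced, and so it also repairs this step.
\end{remark}

\section{Preservation of $M_n^\sharp$ by products of forcings in $\T$}

\begin{lemma}\label{cover}
Assume $\sh{n}$, and let $x\in V[G]$ be a real. There is an analytic set $A\subseteq\RR^2$, coded in $V$, such that
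\begin{enumerate}
\item[(i)] in $V$, $y$ codes $\mn{n}{w}$ for every $(w,y)\in A$;
\item[(ii)] in $V[G]$, there is some $(w,y)\in A$ such that $x$ is arithmetic in $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be a countable name for $x$, and take $M$ as in Lemma \ref{capture}. Since $M$ satisfies $\mathsf{CH}$, both $\PP^M$ and $\tau$ lie in $K=M|\w_2^M$. Since $M$ is countable in $V$, the pairs $(g,h)$ that are $\PP^M\times\Col(\w,K)$-generic over $M$ form a Borel set. Let $A$ be its image under the Borel map $(g,h)\mapsto(w(g,h),y(g,h))$. Then (i) is Fact \ref{small}, applied in $V$.

In $V[G]$, let $g=G\cap M$, and choose $h$ generic over the countable model $M[g]$. The real $x=\tau^g$ is definable from $\tau$ over $(K,g)$, so it is arithmetic in $w(g,h)$.
\end{proof}

The next lemma contains the whole induction.

\begin{lemma}\label{key}
Assume $\sh{n}$.
\begin{enumerate}
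\item[(a)] $\sh{n}$ holds in $V[G]$.
\item[(b)] Suppose that $\theta$ is $\Pi^1_{n+2}$, $a\in V$ and $x\in V[G]$ are reals, and $V[G]\models\theta(x,a)$. Then there is an analytic set $C$, coded in $V$, such that $V[G]\models x\in C$ and $V\models\forall u\in C\ \theta(u,a)$.
\item[(c)] $\bsi{n+3}$ statements with parameters in $V$ are absolute between $V$ and $V[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the induction hypothesis, or by Shoenfield's theorem if $n=0$, we have $\sh{n-1}$ in $V[G]$ and $\bsi{n+2}$-absoluteness between $V$ and $V[G]$. So $\varphi_n$ has its intended meaning in both models. For a set $A$ as in Lemma \ref{cover}, clause (i) is the $\bpi{n+2}$ statement
\[\forall w\,\forall y\ \big((w,y)\in A\rightarrow\varphi_n(w,y)\big).\]
Therefore \emph{clause (i) holds in $V[G]$ as well}.

(a) It follows that in $V[G]$, every real is arithmetic in some $w$ for which $\mn{n}{w}$ exists. By Fact \ref{det}, $V[G]$ satisfies $\bpi{n+1}$-determinacy, and hence $\sh{n}$.

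(b) Take $A$ for the real $x\oplus a$. Let $C$ be the set of all $u$ such that, for some $(w,y)\in A$, the structure coded by $y$ contains $u$ and $a$ and satisfies $\theta^*(u,a)$. This set is analytic. By (a), Fact \ref{corr} applies in $V[G]$, where together with (i) and (ii) it gives $x\in C$. In $V$, together with (i), it gives $\theta(u,a)$ for all $u\in C$.

(c) Upward absoluteness follows from $\bsi{n+2}$-absoluteness. Conversely, suppose that $V[G]\models\exists x\,\theta(x,a)$, and take $C$ as in (b). It is nonempty in $V[G]$, hence in $V$ by $\Sigma^1_1$-absoluteness. Any of its elements is a witness in $V$.
\end{proof}

We can now prove \cite[Theorem 4.5]{CS}, for all finite products.

\begin{theorem}\label{main}
Let $n\in\w$, and assume that $\mn{n}{x}$ exists for every real $x$. Let $\PP$ be a finite product of Sacks, Silver, Mathias, Laver and Miller forcings, and let $G$ be $\PP$-generic over $V$.
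\begin{enumerate}
\item[$(1)_n$] For every real $x\in V$, the premouse $\mn{n}{x}^V$ is also $\mn{n}{x}$ in $V[G]$.
\item[$(2)_n$] In $V[G]$, $\mn{n}{x}$ exists for every real $x$.
\item[$(3)_n$] Let $\lambda$ be a sufficiently large regular cardinal, let $\bar N$ be the transitive collapse of a countable $N\prec V_\lambda$, and let $g\in V$ be $\PP^{\bar N}$-generic over $\bar N$. Then for every real $x\in\bar N[g]$, the premouse $\mn{n}{x}^{\bar N[g]}$ exists, and it is $\w_1$-iterable both in $\bar N[g]$ and in $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clause $(2)_n$ is Lemma \ref{key}(a). Clause $(1)_n$ holds because $\varphi_n$ defines $M_n^\sharp$ in both models and is absolute by Lemma \ref{key}(c).

For $(3)_n$, note that $\PP$ forces the conclusions of Lemmas \ref{phi} and \ref{key}. These concern only sets of bounded rank, so by elementarity they hold for the extension $\bar N\subseteq\bar N[g]$. Thus $\mn{n}{x}$ exists in $\bar N[g]$. Let $y\in\bar N[g]$ code it, so that $\bar N[g]\models\varphi_n(x,y)$. By Lemma \ref{key}(b), there is an analytic set $C$ coded in $\bar N$ such that
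\[\bar N[g]\models(x,y)\in C\qquad\text{and}\qquad\bar N\models\forall(u,v)\in C\ \varphi_n(u,v).\]
The first statement holds in $V$ by $\Sigma^1_1$-absoluteness, and the second by elementarity. Hence $V\models\varphi_n(x,y)$, and the premouse coded by $y$ is $\w_1$-iterable in $V$.
\end{proof}

Combining Fact \ref{det} with Lemma \ref{key}, we also recover \cite[Corollary 4.6 and Theorem 5.4]{CS}.

\begin{corollary}\label{cor}
Assume $\bpi{n+1}$-determinacy. Then every finite product of members of $\T$ preserves $\bpi{n+1}$-determinacy, and $\bsi{n+3}$-absoluteness holds for it.
\end{corollary}

\section{Open questions}

The forcing enters the proof only through countable names and Lemma \ref{capture}. That lemma applies Axiom A inside a mouse, so our argument does not answer the question in \cite{CS} about $\bsi{2}$ forcings that are merely proper in $V$. We also note that Corollary \ref{cor} does not mention mice, although its proof depends on them.

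\begin{question}
Is there a proof of Corollary \ref{cor} that uses only games, in particular for Mathias forcing?
\end{question}

\end{document}
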